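\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\newtheorem{assu}[prop]{Assumption}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fO}{{\mathfrak O}}
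\newcommand{\fa}{{\mathfrak a}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\Bralg}{{\mathrm{Br.alg}}}

\begin{document}
\title[Brauer--Manin sets without local invariants]
{Computing algebraic Brauer--Manin sets without local invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kresch and Tschinkel that the
algebraic Brauer--Manin set is effectively computable when the geometric
Picard group is torsion free and explicitly known.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Consider a smooth projective geometrically irreducible variety $X$ over a
number field $k$. Its rational points lie in the space of adelic points
$$X(\A_k)=\prod_v X(k_v).$$
The \emph{Hasse principle} fails when this space is nonempty although $X(k)$
is empty, and \emph{weak approximation} fails when $X(k)$ is not dense in it.
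Manin \cite{manin} accounted for many such failures by using the Brauer group
of $X$ to define a closed subset of $X(\A_k)$ that contains $X(k)$.
The classes that vanish over $\bar k$ define the
\emph{algebraic Brauer--Manin set} $X(\A_k)^{\Bralg}$; see
Section \ref{sec:Brauer}.

The problem of computing this set was taken up for surfaces by Bright and
Swinnerton-Dyer \cite{bsd}; see also \cite{bright}.
Kresch and Tschinkel \cite{kt} solved it in every dimension, assuming that
$\Pic(X_{\bar k})$ is torsion free and is given by divisors over a finite
Galois extension $K/k$.
Later work on transcendental classes \cite{kt2}, \cite{hkt} builds on their
algorithm; for a survey, see \cite{viray}.
We know of no other proof of their theorem.

The proof in \cite{kt} constructs generators of the algebraic Brauer group and
evaluates them. It enlarges $K$ to kill an obstruction in $H^3$. It moves the
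divisors, repeats the construction on each member of an open covering, and
calibrates the results against each other. Finally it computes local
invariants, by finding a point on a Brauer--Severi variety and making the
Skolem--Noether theorem effective.

Here we prove the same theorem (Theorem \ref{main}) with none of these steps.
An adelic point is orthogonal to a Brauer class exactly when some translate of
the class by $\Br(k)$ \emph{vanishes} at all of its components.
Such a translate is automatically split by $K$, and it belongs to a finite
list, found by solving linear equations in the $S$-units of $K$.
So the only local question is whether a cocycle is a coboundary, and this is
again linear algebra.
A single partition of unity supplies both the set $S$ and the precision needed
at the places in $S$.
Section \ref{sec:procedure} lists the steps, and the remaining three sections
justify them.

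Several ingredients have earlier sources.
From \cite{kt} we keep the passage from a cocycle of divisor classes to a
cochain of functions, and the use of the Nullstellensatz to bound valuations;
Proposition \ref{function} is a variant of a construction in \cite[\S7]{kt}.
Reducing coboundary equations to $S$-units is the idea of
\cite[Theorem 3]{bsd}, on which \cite{kt} also relies.
Writing an obstruction set as a union over twists is the pattern of descent
theory \cite{cts2}, applied to Brauer classes by Harari and Skorobogatov
\cite{hs}.
Finitely generated quotients of local multiplicative groups are a familiar
tool for computing in Brauer groups of number fields; see, e.g., \cite{fieker}.
Our aim is a simple proof rather than a fast algorithm. For practical work on
curves, \cite{cs} and \cite{bc} make the opposite trade and use local symbols
to avoid computing full $S$-unit groups.

\section{Preliminaries}
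\label{sec:prelim}

Our input is that of \cite[Assumption 2.1]{kt}.

\begin{assu}
\label{input}
The smooth geometrically irreducible variety $X\subset\PP^N_k$ is given by
generators of its homogeneous ideal. It has $X(\A_k)\ne\emptyset$, and
$P:=\Pic(X_{\bar k})$ is torsion free. We are also given:
\begin{enumerate}
\item a finite Galois extension $K/k$ with its group $G$, of order $n$;
\item equations for effective divisors $D_1,\ldots,D_m$ on $X_K$ that are
permuted by $G$ and whose classes generate $P$;
\item the relations among these classes, and the action of $G$ on them.
\end{enumerate}
\end{assu}

In particular $P=\Pic(X_K)$. We put $\Gamma=\Gal(\bar k/k)$.
For a $G$-module $M$, the standard complex is written
$(\sC^\bullet(M),\partial)$. An element of $\sC^i(M)$ is a tuple of elements
of $M$ indexed by $G^i$, which we call its \emph{entries}.
The groups $H^i(G,M)$, $i>0$, are killed by $n$, hence finite when $M$ is
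finitely generated.

For a place $v$ of $k$, we let $G$ act through the first factor on
$$K_v:=K\otimes_k k_v=\prod_{w\mid v}K_w.$$
Rings of integers are denoted by $\fo_k$, $\fo_K$, $\fo_v$, $\fo_w$, and for
finite $v$ we put $\fO_v=\prod_{w\mid v}\fo_w$.

As in \cite{kt2}, \emph{effective} means that the running time has an
\emph{a priori} bound in terms of the input.
We use the following classical effective procedures, and no open-ended search:
\begin{itemize}
\item linear algebra over number fields and in finitely generated abelian
groups;
\item for polynomial ideals, the computation of intersections, quotients,
saturations and free resolutions, and the expression of a member in terms of
generators \cite{seidenberg}, \cite[Ch.~15]{eisenbud};
\item for number fields, the computation of rings of integers, valuations,
residue rings and $S$-unit groups \cite{lenstra}, \cite{hcohen};
\item the tests for local solubility: whether a given residue class contains a
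point of $X(k_v)$, and whether a given real semialgebraic set is nonempty
\cite{pcohen}.
\end{itemize}

\section{The Brauer--Manin obstruction}
\label{sec:Brauer}

We need three facts from class field theory \cite[Chs.~VI, VII]{cf}.
For every number field $k$ the sequence
\begin{equation}
\label{abhn}
0\to\Br(k)\to\bigoplus_v\Br(k_v)\xrightarrow{\ \sum\inv_v\ }\Q/\Z\to0
\end{equation}
is exact; we have $H^3(\Gamma,\bar k^*)=0$; and $H^2(G,\fO_v^*)=0$ for every
finite $v$ unramified in $K$.

We also use two basic facts on Brauer groups.
First, if $B$ is a commutative $k$-algebra, then a $2$-cocycle of $G$ with
entries in $(K\otimes_kB)^*$ defines an Azumaya algebra over $B$, its crossed
product. This construction commutes with change of $B$. When $B$ is a field,
the algebra is split exactly when the cocycle is a coboundary
\cite[Appendix]{ag}.
Second, $\Br(U)$ injects into $\Br(k(X))$ for every nonempty open
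$U\subset X$, and for $L=K$ or $L=\bar k$ we have
\begin{multline}
\label{relative}
\ker\bigl(\Br(X)\to\Br(X_L)\bigr)\\
=\ker\bigl(H^2(\Gal(L/k),L(X)^*)\to H^2(\Gal(L/k),\Div(X_L))\bigr)
\end{multline}
inside $\Br(k(X))$; see \cite{ctsk} and \cite[Lemme 14]{cts1}.
For $L=\bar k$ this group is the algebraic Brauer group $\Br_1(X)$.

Let $\Pi=\bar k(X)^*/\bar k^*$ be the group of principal divisors.
Since $\Div(X_{\bar k})$ is a permutation module, its $H^1$ vanishes. So there
are exact sequences
\begin{gather*}
0\to H^1(\Gamma,P)\to H^2(\Gamma,\Pi)\to H^2(\Gamma,\Div(X_{\bar k})),\\
\Br(k)\to H^2(\Gamma,\bar k(X)^*)\to H^2(\Gamma,\Pi)\to
H^3(\Gamma,\bar k^*)=0.
\end{gather*}
Together with \eqref{relative}, they give the well-known exact sequence
\begin{equation}
\label{lambda}
\Br(k)\to\Br_1(X)\xrightarrow{\ \lambda\ }H^1(\Gamma,P)\to0.
\end{equation}
Explicitly, if $A$ is the class of a cocycle $\beta$ and
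$\dv(\beta)=\partial E$ for a $1$-cochain of divisors $E$, then $\lambda(A)$ is
represented by the image of $E$ in $P$.

The group $\Gal(\bar k/K)$ is profinite and acts trivially on the torsion-free
group $P$, so $H^1(\Gal(\bar k/K),P)=0$. Hence $H^1(\Gamma,P)=H^1(G,P)$, and
\eqref{lambda} applied to $X_K$ shows that
\begin{equation}
\label{constant}
\Br(K)\to\Br_1(X_K)\quad\text{is surjective.}
\end{equation}

For $\xi\in H^1(G,P)$, choose $A\in\Br_1(X)$ with $\lambda(A)=\xi$ and set
$$X(\A_k)^\xi=\Bigl\{(x_v)\in X(\A_k)\Bigm|\sum_v\inv_vA(x_v)=0\Bigr\}.$$
The sum is finite, and by \eqref{abhn} and \eqref{lambda} it does not depend on
the choice of $A$. The set $X(\A_k)^{\Bralg}$ is the intersection of all the
$X(\A_k)^\xi$. As the sum is additive in $\xi$, it is enough to let $\xi$ run
through generators of $H^1(G,P)$.

\begin{theo}[Kresch--Tschinkel]
\label{main}
From the data of Assumption \ref{input}, the set $X(\A_k)^{\Bralg}$ can be
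computed effectively.
More precisely, one can compute a positive integer $\Delta$ and write
$X(\A_k)^{\Bralg}$ as a finite union of products $\prod_vZ_v$, where
\begin{itemize}
\item[(i)] for $v\mid\Delta$, the set $Z_v$ is the union of an explicit list of
nonempty fibers of the reduction map $X(k_v)\to\PP^N(\fo_v/\Delta^5\fo_v)$;
\item[(ii)] for real $v$, it is an explicit semialgebraic subset of $X(k_v)$;
\item[(iii)] for all other $v$, it is $X(k_v)$.
\end{itemize}
\end{theo}

\begin{rema}
The complement of such a union has the same form. So we can decide whether
$X(\A_k)^{\Bralg}$ is empty, and whether it is all of $X(\A_k)$.
\end{rema}

\section{Computing the obstruction}
\label{sec:procedure}

By linear algebra we find cocycles that generate the finite group $H^1(G,P)$.
The following four steps are performed for each generator $\xi$.

\bigskip
\noindent
\emph{Step 1.} Lift the cocycle to $E\in\sC^1(\Div(X_K))$, with entries
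$E_g=\sum_ie_{g,i}D_i$. The entries of $\partial E$ are principal.
Compute $f\in\sC^2(K(X)^*)$ with
$$\dv(f)=\partial E.$$

\bigskip
The cochain $f$ need not be a cocycle.
We call $a\in\sC^2(K^*)$ \emph{admissible} if $af$ is a cocycle.
In that case $\dv(af)=\partial E$, so by \eqref{relative} the cocycle $af$
defines a class
$$A_a\in\Br_1(X),\qquad\text{with }\lambda(A_a)=\xi.$$
By a \emph{chart} we mean a nonempty intersection $V\subset\A^N$ of $X$ with one
of the $N+1$ standard affine open subsets of $\PP^N$.

\bigskip
\noindent
\emph{Step 2.} For each chart $V$, compute finitely many $h_j\in k[V]$ and
$t_j\in\sC^1(K(X)^*)$ such that, with $f_j:=f/\partial t_j$,
\begin{equation}
\label{partition}
\sum_jh_j=1,\qquad
h_j\varphi\in K[V]\ \text{ for every entry $\varphi$ of $f_j$ or of $f_j^{-1}$.}
\end{equation}

\bigskip
Fix polynomials $H_j$ over $k$ and $F_{j,\varphi}$ over $K$, in the coordinates
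of $\A^N$, that represent $h_j$ and $h_j\varphi$.
Choose a positive integer $\Delta$, the same for all generators and all charts,
such that
\begin{itemize}
\item[(a)] all $\Delta H_j$ and $\Delta F_{j,\varphi}$ have coefficients in
$\fo_K$;
\item[(b)] $\Delta$ is divisible by $n$ and by $\disc(K/\Q)$;
\item[(c)] $\fo_K[1/\Delta]$ is a principal ideal domain.
\end{itemize}
By Minkowski's bound, (c) holds once $\Delta$ is divisible by all primes up to
$|\disc(K/\Q)|^{1/2}$.
Let $S$ consist of the archimedean places of $k$ and the places dividing
$\Delta$, and let $\cU=\fo_K[1/\Delta]^*$.

\bigskip
\noindent
\emph{Step 3.} Compute a set $\Sigma$ of representatives, modulo
$\partial\sC^1(\cU)$, for the admissible cochains with entries in $\cU$.
This set is finite, and may be empty.

\bigskip
\noindent
\emph{Step 4.} For $a\in\Sigma$ and $v\in S$, compute
$$Z_v(a):=\{x\in X(k_v)\mid A_a(x)=0\}$$
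in the form required by Theorem \ref{main}.

\bigskip
We carry out Steps 1 and 2 in Section \ref{sec:eff}, Step 3 in Section
\ref{sec:cocycle}, and Step 4 in Section \ref{sec:local}.
In Section \ref{sec:cocycle} we also prove that
\begin{equation}
\label{formula}
X(\A_k)^\xi=\bigcup_{a\in\Sigma}\Bigl(\,\prod_{v\in S}Z_v(a)\times
\prod_{v\notin S}X(k_v)\Bigr).
\end{equation}
Intersecting these sets over the generators $\xi$ then proves
Theorem \ref{main}.

\section{Effectivity}
\label{sec:eff}

The two propositions of this section accomplish Steps 1 and 2, respectively.

\begin{prop}
\label{function}
Given linearly equivalent effective divisors $D'$ and $D''$ on $X_K$, one can
effectively find a rational function with divisor $D'-D''$.
\end{prop}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X_K$, and let $I'$,
$I''\subset R$ be the ideals of the two divisors.
Choose a nonzero form $q\in I''$ whose degree $d$ is at least the
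Castelnuovo--Mumford regularity of the ideal of $X$, which is read off from a
free resolution. Then $R_d=H^0(X_K,\cO(d))$.
The condition
$$pI''\subset(qI')^{\mathrm{sat}}$$
is a system of linear equations for $p\in R_d$. For $p\ne0$ it says that
$\dv(p/q)\ge D'-D''$.
If $\psi$ is a function with divisor $D'-D''$, then $\psi q$ is a nonzero
solution. For any nonzero solution $p$, the function $p/(\psi q)$ has no poles
and so is constant. Thus $p/q$ has divisor $D'-D''$.
\end{proof}

\begin{prop}
\label{unity}
For each chart $V$, one can effectively find $h_j$ and $t_j$ satisfying
\eqref{partition}.
\end{prop}

\begin{proof}
Let $p_{i,0},\ldots,p_{i,s}$ generate the ideal of $D_i$ in $K[V]$.
For $1\le j\le mns+1$ put
$$u_{i,j}=\sum_{\nu=0}^sj^\nu p_{i,\nu},\qquad
(t_j)_g=\prod_{i=1}^mu_{i,j}^{\,e_{g,i}},$$
omitting any $j$ for which some $u_{i,j}$ is zero.
Let $\fa_j\subset k[V]$ be the ideal of all $h$ such that $h\varphi\in K[V]$ for
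every entry $\varphi$ of $f_j^{\pm1}$.
To compute it, expand these entries in a basis of $K$ over $k$. The
coefficients are fractions $p/q$ with $p,q\in k[V]$, and $\fa_j$ is the
intersection of the ideal quotients $(q):(p)$.
It suffices to show that $\sum_j\fa_j=k[V]$, for then we can compute
$h_j\in\fa_j$ with sum $1$.

Let $z$ be a closed point of $V$. At most $n$ points of $V_K$ lie above it.
At each of them the ideal of $D_i$ is locally principal, so its fiber is
one-dimensional. The image of $u_{i,j}$ in this fiber is a nonzero polynomial
in $j$ of degree at most $s$. Thus $u_{i,j}$ is a local equation for $D_i$ at
that point for all but at most $s$ values of $j$.
So some $j$ in our range works for every $i$ and every point above $z$.
For this $j$, the supports of the entries of $E-\dv(t_j)$ miss the points above
$z$. Since $G$ permutes these points, the same is true of
$$\partial(E-\dv(t_j))=\dv(f_j).$$
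Hence the entries of $f_j$ are units of $K\otimes_k\cO_{V,z}$, and $\fa_j$ is
not contained in the maximal ideal of $z$.
\end{proof}

\section{$2$-cocycle representatives}
\label{sec:cocycle}

Step 3 is linear algebra. The entries of $\partial f$ are constants, because
$\dv(\partial f)=\partial\partial E=0$, and admissibility is the equation
\begin{equation}
\label{admissible}
\partial a=(\partial f)^{-1}.
\end{equation}
If some entry of $\partial f$ is not in $\cU$, then $\Sigma=\emptyset$.
Otherwise we solve \eqref{admissible} in the finitely generated abelian group
$\sC^2(\cU)$. If there is a solution, we obtain $\Sigma$ by multiplying it by
representatives for the finite group $H^2(G,\cU)$.

We will deduce \eqref{formula} from the next two statements.

\begin{prop}
\label{vanishing}
An adelic point $(x_v)$ lies in $X(\A_k)^\xi$ if and only if there is an
admissible $a\in\sC^2(K^*)$ such that $A_a(x_v)=0$ for all $v$.
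\end{prop}

\begin{lemm}
\label{evaluation}
Let $v$ be a place of $k$, and let $x\in X(k_v)$.
\begin{itemize}
\item[(i)] Suppose that $x$ lies in the chart $V$ and $h_j(x)\ne0$.
For admissible $a$, we have $A_a(x)=0$ if and only if the cocycle
$af_j(x)\in\sC^2(K_v^*)$ is a coboundary.
\item[(ii)] Suppose that $v$ is finite. There are a chart $V$ in which $x$ has
coordinates in $\fo_v$ and an index $j$ with $|h_j(x)|_v\ge1$.
For any such choice, every entry $\varphi$ of $f_j$ satisfies
$$|\Delta|_w\le|\varphi(x)|_w\le|\Delta|_w^{-1}\qquad\text{for all }w\mid v.$$
In particular, if $v\notin S$ then $f_j(x)$ has entries in $\fO_v^*$.
\end{itemize}
\end{lemm}

\begin{proof}[Proof of Proposition \ref{vanishing}]
The condition is sufficient because $\lambda(A_a)=\xi$.
Conversely, let $(x_v)\in X(\A_k)^\xi$ and $\lambda(A)=\xi$.
By \eqref{abhn}, the family $(A(x_v))$ comes from an element of $\Br(k)$.
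Subtracting this element from $A$, we arrange that $A(x_v)=0$ for all $v$.

By \eqref{constant}, the pullback of $A$ to $X_K$ comes from some
$\alpha\in\Br(K)$. For $w\mid v$, evaluation at $x_v$ shows that $\alpha$
vanishes in $\Br(K_w)$. So $\alpha=0$, by \eqref{abhn} for $K$.

By \eqref{relative}, then, $A$ is the class of a cocycle
$\beta\in\sC^2(K(X)^*)$ with $\dv(\beta)=\partial E'$ for some
$E'\in\sC^1(\Div(X_K))$.
Both $E'$ and $E$ represent $\xi$, so $E'=E+\partial D+\dv(u)$ with
$D\in\Div(X_K)$ and $u\in\sC^1(K(X)^*)$.
The cochain $a:=\beta/(f\,\partial u)$ has divisor zero, so its entries lie in
$K^*$. It is admissible, and $A_a=A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{evaluation}]
Let $U\subset V$ be the open set where $h_j\ne0$.
By \eqref{partition}, the cocycle $af_j$ has entries in $K[U]^*$, so it defines
an Azumaya algebra on $U$. Since $af_j=af/\partial t_j$, this algebra has the
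class of $A_a$ at the generic point, and hence on $U$.
Its fiber at $x$ is the crossed product of $af_j(x)$. This proves (i).

For (ii), take the chart given by a homogeneous coordinate of $x$ of largest
absolute value. As $\sum_jh_j(x)=1$, some $j$ has $|h_j(x)|_v\ge1$.
For each entry $\varphi$ of $f_j^{\pm1}$, condition (a) gives
$|\varphi(x)|_w\le|F_{j,\varphi}(x)|_w\le|\Delta|_w^{-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{formula}]
Let $(x_v)$ be an adelic point. For each $v\notin S$, choose a chart and an
index $j$ as in Lemma \ref{evaluation}(ii), and put
$c_v=f_j(x_v)\in\sC^2(\fO_v^*)$.

Suppose that $a\in\Sigma$ and $A_a(x_v)=0$ for all $v\in S$.
A place $v\notin S$ is unramified in $K$ by (b), so the cocycle
$ac_v\in\sC^2(\fO_v^*)$ is a coboundary. By Lemma \ref{evaluation}(i) we have
$A_a(x_v)=0$ at these places too. Thus $(x_v)\in X(\A_k)^\xi$.

Conversely, suppose that $(x_v)\in X(\A_k)^\xi$, and take $a$ as in Proposition
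\ref{vanishing}. For $v\notin S$ we have $ac_v=\partial b_v$ with
$b_v\in\sC^1(K_v^*)$. Applying the $G$-equivariant valuation map
$\ord_v\colon K_v^*\to\bigoplus_{w\mid v}\Z$, we get
$$\ord_v(a)=\partial\ord_v(b_v).$$
By (c), there is $b\in\sC^1(K^*)$ such that $\ord_v(b)=\ord_v(b_v)$ at the
finitely many $v\notin S$ with $\ord_v(a)\ne0$, and $\ord_v(b)=0$ at all other
$v\notin S$.
Then $a/\partial b$ is admissible and has entries in $\cU$, so it differs by a
coboundary from some $a'\in\Sigma$.
Hence $A_{a'}=A_a$, and $x_v\in Z_v(a')$ for all $v\in S$.
\end{proof}

\begin{rema}
The class of $\partial f$ in $H^3(G,K^*)$ is the obstruction that is killed in
\cite{kt} by enlarging $K$. If it is nonzero, then $\Sigma$ is empty, and so is
$X(\A_k)^\xi$; compare \cite[Proposition 6.1.4]{skoro}.
In that case our algorithm returns the empty set without constructing a Brauer
class above $\xi$.
Whenever $X(\A_k)^{\Bralg}\ne\emptyset$, the classes $A_a$ that it constructs
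generate $\Br_1(X)/\Br(k)$.
\end{rema}

\begin{exam}
Suppose that $G$ is cyclic and $\Sigma\ne\emptyset$. The $A_a$ are then the
cyclic algebras $(K/k,u\psi)$, where $\psi\in k(X)^*$ is fixed and $u$ runs
through $\cU^G/N_{K/k}(\cU)$.
For an adelic point away from the zeros and poles of $\psi$, formula
\eqref{formula} asks whether one of these $u$ makes $u\psi(x_v)$ a local norm at
every $v\in S$.
\end{exam}

\section{Local conditions}
\label{sec:local}

It remains to perform Step 4. Fix $a\in\Sigma$, and suppose first that
$v\mid\Delta$. Put
$$M_v=K_v^*/(1+\Delta^3\fO_v).$$
This is an extension of $\bigoplus_{w\mid v}\Z$ by the finite group
$(\fO_v/\Delta^3\fO_v)^*$, and all of its elements are represented in $K^*$.
So $M_v$ is an explicit finitely generated $G$-module, and linear algebra
decides whether an element of $\sC^2(M_v)$ is a coboundary.

\begin{lemm}
\label{quotient}
A $2$-cocycle with entries in $K_v^*$ is a coboundary if and only if its image
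in $\sC^2(M_v)$ is a coboundary.
\end{lemm}

\begin{proof}
We must show that a cocycle $\alpha$ with entries in $1+\Delta^3\fO_v$ lies in
$\partial\sC^1(K_v^*)$.
The residue characteristic divides $\Delta$, so for $i\ge2$ the maps $\log$ and
$\exp$ are inverse $G$-isomorphisms between $1+\Delta^i\fO_v$ and
$\Delta^i\fO_v$.
Hence $\alpha$ is the $\Delta$-th power of the cocycle
$\exp(\Delta^{-1}\log\alpha)$. Since $n\mid\Delta$, it is a coboundary.
\end{proof}

\begin{lemm}
\label{precision}
Let $x\in X(k_v)$ have coordinates in $\fo_v$ in the chart $V$, and let
$y\in\fo_k^N$ be congruent to $x$ modulo $\Delta^5\fo_v$.
Then $|H_j(y)|_v\ge1$ for some $j$. For any such $j$ we have $h_j(x)\ne0$, and
for every entry $\varphi$ of $f_j$,
$$\varphi(x)=F_{j,\varphi}(y)/H_j(y)\quad\text{in }M_v.$$
\end{lemm}

\begin{proof}
Let $F$ be one of the polynomials $H_j$, $F_{j,\varphi}$, and let $w\mid v$.
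By (a),
$$|F(y)-F(x)|_w\le|\Delta|_w^4<1.$$
So $|H_j(y)|_v\ge1$ if and only if $|h_j(x)|_v\ge1$, and the latter holds for
some $j$ because $\sum_jh_j=1$.
For such $j$, Lemma \ref{evaluation}(ii) gives $|F(x)|_w\ge|\Delta|_w$.
Therefore $F(y)/F(x)\in1+\Delta^3\fO_v$, and the claim follows from
$\varphi(x)=F_{j,\varphi}(x)/H_j(x)$.
\end{proof}

Now list the nonempty fibers of $X(k_v)\to\PP^N(\fo_v/\Delta^5\fo_v)$.
Each of them consists of the points of some chart that are congruent to some
$y\in\fo_k^N$ modulo $\Delta^5\fo_v$; the point $y$ need not lie on $X$.
Choose $j$ with $|H_j(y)|_v\ge1$, form the cochain with entries
$F_{j,\varphi}(y)/H_j(y)\in K^*$, multiply it by $a$, and test whether the
product is a coboundary in $\sC^2(M_v)$.
By Lemmas \ref{evaluation}(i), \ref{quotient} and \ref{precision}, the fiber is
contained in $Z_v(a)$ if the answer is yes, and is disjoint from $Z_v(a)$ if the
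answer is no.

\medskip

Finally, let $v$ be archimedean, and choose $w\mid v$.
By Shapiro's lemma, a cocycle with entries in $K_v^*$ is a coboundary if and
only if the cocycle it induces on $\Gal(K_w/k_v)$, with entries in $K_w^*$, is
one. If $K_w=k_v$, it follows that $Z_v(a)=X(k_v)$.
Otherwise $\Gal(K_w/k_v)=\{1,\sigma\}$, and
$\alpha\mapsto\alpha_{1,\sigma}\alpha_{\sigma,\sigma}$ induces the usual
isomorphism
$$H^2(\{1,\sigma\},\C^*)\cong\R^*/\R_{>0}.$$
The function $r_j=(af_j)_{1,\sigma}(af_j)_{\sigma,\sigma}$ is
$\sigma$-invariant by the cocycle identity, so it is defined over the number
field $K^\sigma\subset\R$. By Lemma \ref{evaluation}(i),
$$Z_v(a)=\bigcup_{V,\,j}\{x\in V(k_v)\mid h_j(x)\ne0,\ r_j(x)>0\},$$
which is an explicit semialgebraic set.
This finishes Step 4, and with it the proof of Theorem \ref{main}.

\end{document}
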